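\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\L{\mathbb{L}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Cc{\mathcal{C}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Mc{\mathcal{M}}
\def\Pc{\mathcal{P}}
\def\Rc{\mathcal{R}}
\def\Yc{\mathcal{Y}}
\def\rd{\mathrm{d}}

\title{Existence of randomised optimal contracts:\\ a short proof by continuous localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

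\maketitle

\begin{abstract}
Kr\v{s}ek and Possama\"i proved that the weak, relaxed formulation of the continuous-time principal--agent problem has a solution, under arbitrarily many constraints on the contract, when the principal's two controls obey moment bounds of orders $2q$ and $q'$ with $1/q+1/q'<1$. We give a short and self-contained proof. Stopping the test martingales along a strictly increasing clock makes them bounded and preserves their continuity in the canonical variable. The dynamics and the orthogonality requirement then become expectation constraints of the same kind as those on the contract, and one application of Fatou's lemma treats all of them, together with the objective. The argument covers every $q>1$ and $q'>1$.
\end{abstract}

\section{Introduction}

In a contracting problem with moral hazard, a principal pays an agent to run a project, and sees its output but not his effort. She must therefore choose the payment while taking into account how he will respond to it. Whether a best choice exists is a delicate question, particularly when the payment is subject to constraints. The purpose of this note is to give an elementary proof of the general existence theorem of Kr\v{s}ek and Possama\"i \cite[Theorem 4.18]{KP}.\footnote{This is the main result of Section 4.1 there. Our numbering refers to the arXiv version of \cite{KP} which includes a section on applications.}

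\medskip
The continuous-time theory goes back to Holmstr\"om and Milgrom \cite{HM}. Building on Sannikov \cite{San}, Cvitani\'c, Possama\"i, and Touzi \cite{CPT} reduced the principal's problem to a control problem in which the agent's continuation utility is a state variable. The associated Hamilton--Jacobi--Bellman equation is degenerate, and its regularity is understood only for particular models; see Chen, Qian, and Qiao \cite{CQQ} and Qian and Qiao \cite{QQ} for recent progress. Compactness offers another route. It was followed in static models by Kadan, Reny, and Swinkels \cite{KRS}, and for controlled diffusions by El Karoui, Huu Nguyen, and Jeanblanc-Picqu\'e \cite{ENJ} and by Haussmann and Lepeltier \cite{HL}.

\medskip
In \cite{KP}, the principal chooses a measure-valued control $m$ and a random variable $U$, whose conditional expectations must be orthogonal to the noise of the state. A maximiser is shown to exist under a bound on the $2q$-th moment of $m$ and the $q'$-th moment of $U$, provided that $1/q+1/q'<1$. We know of no proof other than the original one, which occupies Appendices C and D of \cite{KP}. It obtains tightness from a sub-martingale criterion extracted from the proof of \cite[Theorem A.8]{HL}. It then passes to the limit twice, first in the martingale problem and next in the orthogonality condition, each time splitting the unbounded test martingales into a main part and a tail. This relies on \cite[Lemma A.3]{HL} and on the Fatou lemma for varying measures of Feinberg, Kasyanov, and Liang \cite{FKL}. The restriction on $(q,q')$ comes from H\"older's inequality, applied to the product of $U$ with a test martingale.

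\medskip
Our proof works with bounded test martingales only. We stop them when a clock that dominates the coefficients reaches a given level. As the clock runs at speed at least one, the stopping time is a $1$-Lipschitz function of the clock, so stopping does not destroy continuity. The martingale property and the orthogonality are then one and the same identity, written with the weights $1$ and $U$ respectively, and a single passage to the limit is enough. Tightness and integrability of the state both come from one Burkholder--Davis--Gundy estimate. We use textbook results only, and the restriction $1/q+1/q'<1$ disappears.

\medskip
The individual devices have precedents. Expressing orthogonality by testing against $U$ is the idea of \cite[Lemma D.3]{KP}, where there is no stopping, and our moment bound is a variant of \cite[Lemma D.2]{KP}. Localisation in limits of martingale problems is classical, see Stroock and Varadhan \cite[Chapter 11]{SV}, and also Criens, Pfaffelhuber, and Schmidt \cite{CPS}. Strictly increasing clocks are used to rescale time in singular and weakly coercive control, for instance by Budhiraja and Ross \cite{BR} and by Motta and Sartori \cite{MS}; here the clock serves only to stop. Lemma \ref{lem:cont}.$(i)$ is a standard type of statement on relaxed controls, close to \cite[Lemma A.3]{HL} and to the Wasserstein approach of Lacker \cite{Lac}, who also stresses that relaxation turns a control problem into a linear programme. Our contribution is to combine these devices so that all the conditions are treated at once.

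\medskip
Section \ref{sec:prelim} introduces the canonical space and the clock. Section \ref{sec:principal} states the problem and derives the theorem from two lemmata, which are proved in the appendix. Section \ref{sec:remarks} discusses the scope of the result.

\medskip
{\small\textbf{Notations:} We fix $T>0$ and a positive integer $d$. The set of positive integers is $\N^\star$, Euclidean norms of vectors and matrices are written $\|\cdot\|$, and $A:B$ is the trace of $AB$. For a continuous path $w$, we put $\|w\|_t\coloneqq\sup_{r\le t}\|w_r\|$, and $w_{\cdot\wedge t}$ is the path stopped at $t$. The set $\Pc(E)$ of Borel probability measures on a Polish space $E$ carries the weak topology. Brackets of martingales start from zero. The letter $c$ stands for a finite constant which may vary from one occurrence to the next.}

\section{Preliminaries}\label{sec:prelim}

Fix $q>1$. Let $\Mc$ be the set of Borel maps $m:[0,T]\longrightarrow\Pc(\R^d)$, identified when they agree almost everywhere, and write $m(\rd z,\rd r)\coloneqq m_r(\rd z)\rd r$. We give $\Mc$ the coarsest topology for which $m\longmapsto\int\varphi\,\rd m$ is continuous whenever $\varphi(r,z)$ is bounded, Borel, and continuous in $z$. It is well known that this is the topology of weak convergence of the measures $m(\rd z,\rd r)$, see Jacod and M\'emin \cite[Corollary 2.9]{JM}.\footnote{By the theorems of Scorza Dragoni and Tietze, such a $\varphi$ agrees with a continuous function having the same bound, except at a set of times of arbitrarily small Lebesgue measure. Hence $m\longmapsto\int\varphi\,\rd m$ is a uniform limit of weakly continuous maps.} Having the Lebesgue measure as time marginal is a weakly closed condition, so $\Mc$ is Polish. The function
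\[
J(m)\coloneqq\int_0^T\!\!\int_{\R^d}\|z\|^{2q}\,m(\rd z,\rd r)
\]
is lower-semicontinuous, and its sub-level sets are compact by Markov's inequality and Prokhorov's theorem.

\medskip
Set $\Cc\coloneqq\Cc([0,T],\R^{d+1})$ and $\Omega\coloneqq\Cc\times\Mc\times\R$. The canonical variable is $(S,m,U)$, with $S=(X,\Yc)$ valued in $\R^d\times\R$. The filtration $\F=(\Fc_t)_{t\in[0,T]}$ is generated by $S$ and $m$ alone: $\Fc_t$ is generated by $S_{\cdot\wedge t}$ and by the integrals $\int_0^t\int_{\R^d}\varphi\,\rd m$ with $\varphi$ bounded and Borel. All the laws in our proofs are carried by $\Omega_J\coloneqq\{J<\infty\}$, and we only consider the functionals below on this set. We say that $\omega_n\longrightarrow\omega$ \emph{boundedly} if $\omega_n\longrightarrow\omega$ in $\Omega$ and $\sup_nJ(\omega_n)<\infty$. In that case $\omega\in\Omega_J$.

\medskip
By an \emph{integrand} we mean a Borel function $g:[0,T]\times\Cc\times\R^d\longrightarrow\R$ which is continuous in $(w,z)$ for every $r$ and satisfies $|g(r,w,z)|\le c(1+\|w\|_T+\|z\|^2)$. To it we associate the continuous adapted process
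\[
I^g_t\coloneqq\int_0^t\!\!\int_{\R^d}g(r,S_{\cdot\wedge r},z)\,m(\rd z,\rd r),\quad t\in[0,T].
\]
The \emph{clock} is the process associated with $g=1+\|w\|_T+\|z\|^2$. Together with its passage times, it reads
\[
\Gamma_t\coloneqq\int_0^t\!\!\int_{\R^d}\big(1+\|S\|_r+\|z\|^2\big)\,m(\rd z,\rd r),\qquad
\tau_\ell\coloneqq\inf\{t\in[0,T]:\Gamma_t\ge\ell\}\wedge T,\quad\ell\in\N^\star.
\]
Observe that $\Gamma_{\tau_\ell}\le\ell$, that $\tau_\ell=T$ as soon as $\ell\ge\Gamma_T$, and that $|I^g|\le c\,\Gamma$ for every integrand $g$.

\begin{lemma}\label{lem:cont}
If $\omega_n\longrightarrow\omega$ boundedly, then
\begin{enumerate}
\item[$(i)$] $I^g(\omega_n)\longrightarrow I^g(\omega)$ uniformly on $[0,T]$, for every integrand $g;$
\item[$(ii)$] $\tau_\ell(\omega_n)\longrightarrow\tau_\ell(\omega)$, for every $\ell\in\N^\star$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Write $\omega_n=(w^n,m^n,u^n)$ and $\omega=(w,m,u)$. These paths are uniformly bounded, so along them $|g|\le cL^{2-2q}\|z\|^{2q}$ whenever $\|z\|\ge L\ge1$. Multiplying $g$ by a continuous $[0,1]$-valued cut-off in $z$, equal to $1$ for $\|z\|\le L$, therefore changes all the integrals by at most $cL^{2-2q}$. We may thus assume that $g$ vanishes for $z$ outside a ball. Then
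\[
\int_0^T\sup_{z\in\R^d}\big|g(r,w^n_{\cdot\wedge r},z)-g(r,w_{\cdot\wedge r},z)\big|\,\rd r\longrightarrow0
\]
by continuity and dominated convergence, so we may also replace $w^n$ by $w$. Convergence for each $t$ now holds by the definition of the topology of $\Mc$. It is uniform since the integrals are Lipschitz-continuous in $t$, uniformly in $n$.

\medskip
$(ii)$ Let $\delta_n\coloneqq\|\Gamma(\omega_n)-\Gamma(\omega)\|_T$, which tends to $0$ by $(i)$, and let $t\coloneqq\tau_\ell(\omega)$. If $t+\delta_n<T$, then, since the clock has speed at least one,
\[
\Gamma_{t+\delta_n}(\omega_n)\ge\Gamma_t(\omega_n)+\delta_n\ge\Gamma_t(\omega)=\ell.
\]
Hence $\tau_\ell(\omega_n)\le t+\delta_n$, which is also true if $t+\delta_n\ge T$. By symmetry, $|\tau_\ell(\omega_n)-\tau_\ell(\omega)|\le\delta_n$.
\end{proof}

\section{Weak principal's problem}\label{sec:principal}

\subsection{The model and the existence theorem}

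We recall the formulation of \cite[Section 4.1]{KP}. The output $X$ starts from $x_0\in\R^d$. It has volatility $\sigma(t,x)$, and drift $\sigma(t,x)\lambda(t,x,\alpha)$ under the effort $\alpha$, where $x\in\Cc([0,T],\R^d)$. The agent has running cost $f(t,x,\alpha)$, utility function $U_a$, reservation utility $r_0\in\R\cup\{-\infty\}$, and a discount factor $\beta(t,x)=\exp(-\int_0^tk(r,x_{\cdot\wedge r})\rd r)$ which does not depend on his effort. When the principal offers the sensitivity $z\in\R^d$, he responds with a fixed maximiser $\alpha^\star(t,x,z)$ of his Hamiltonian. His discounted continuation utility is the sum of $\Yc$ and of an orthogonal martingale represented by $U$. The state $S=(X,\Yc)$ has the Borel coefficients
\[
b\coloneqq\begin{pmatrix}\sigma\lambda(\cdot,\alpha^\star)\\ \beta f(\cdot,\alpha^\star)\end{pmatrix},\qquad
a\coloneqq\bar\sigma\bar\sigma^\top,\quad\text{where }\bar\sigma\coloneqq\begin{pmatrix}\sigma\\ \beta z^\top\sigma\end{pmatrix},
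\]
which are functions of $(t,x,z)$. The payment is $U_a^{-1}((\Yc_T+U)/\beta(T,X))$. The principal's utility and the constraints on the contract are thus functions
\[
F:\Cc([0,T],\R^d)\times\R^2\longrightarrow[-\infty,\infty),\qquad h^i:\Cc([0,T],\R^d)\times\R^2\longrightarrow(-\infty,\infty],\quad i\in I,
\]
of $(X,\Yc_T,U)$, where the index set $I$ is arbitrary. Only the following properties of these data will be used.

\begin{assumption}\label{ass}
There are constants $C$ and $(C_i)_{i\in I}$ such that
\begin{enumerate}
\item[$(i)$] $\sigma$ is bounded, $a$ and $b$ are continuous in $(x,z)$ for each $t$, and
\[
\|a(t,x,z)\|\le C\big(1+\|x\|_T+\|z\|^2\big),\qquad\|b(t,x,z)\|\le C\big(1+\|x\|_T+\|z\|\big);
\]
\item[$(ii)$] $F$ is upper-semicontinuous and $F(x,y,u)\le C(1+\|x\|_T+|y|+|u|);$
\item[$(iii)$] each $h^i$ is lower-semicontinuous and $h^i(x,y,u)\ge-C_i(1+\|x\|_T+|y|+|u|)$.
\end{enumerate}
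\end{assumption}

\begin{remark}
These conditions follow from the hypotheses of {\rm\cite[Theorem 4.18]{KP}}, namely {\rm Assumptions 4.8} and {\rm4.12} there. The first of these is built into our definition of $\beta$. The second has $\|z^\top\sigma\|$ in place of $\|z\|$ in $(i)$, and also contains convexity conditions, which serve in {\rm\cite{KP}} to compare the weak and strong formulations.
\end{remark}

For $\phi\in\Cc^2_c(\R^{d+1},\R)$, the set of $\Cc^2$ functions with compact support, and $w=(x,y)\in\Cc$, let
\[
\mathscr L\phi(t,w,z)\coloneqq b(t,x,z)\cdot\mathrm D\phi(w_t)+\frac12a(t,x,z):\mathrm D^2\phi(w_t),\qquad M^\phi\coloneqq\phi(S)-I^{\mathscr L\phi}.
\]
Under Assumption \ref{ass}, $\mathscr L\phi$ is an integrand, and therefore
\begin{equation}\label{eq:dom}
|M^\phi_t|\le c_\phi(1+\Gamma_t),\quad t\in[0,T].
\end{equation}

\begin{definition}[{\cite[Definition 4.14]{KP}}]\label{def:rule}
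The set $\Rc$ of control rules consists of those $\P\in\Pc(\Omega)$ for which
\begin{enumerate}
\item[$(i)$] $\E^\P\big[\big(\int_0^T\int_{\R^d}\|z^\top\sigma(r,X_{\cdot\wedge r})\|^2m(\rd z,\rd r)\big)^{p/2}+|U|^{p'}\big]<\infty$ for some $p>1$ and $p'>1;$
\item[$(ii)$] $M^\phi$ is an $(\F,\P)$-martingale for all $\phi\in\Cc^2_c(\R^{d+1},\R);$
\item[$(iii)$] $S_0=(x_0,0)$, $\P$--{\rm a.s.}$;$
\item[$(iv)$] $\E^\P[h^i(X,\Yc_T,U)]\le0$ for all $i\in I;$
\item[$(v)$] $\big[M^\phi,\E^\P[U|\Fc_\cdot]\big]\equiv0$ for all $\phi\in\Cc^2_c(\R^{d+1},\R)$, and $\E^\P[U]\ge r_0$.
\end{enumerate}
\end{definition}

As usual, the bracket in $(v)$ is computed in the right-continuous $\P$-augmentation $\bar\F=(\bar\Fc_t)_{t\in[0,T]}$ of $\F$, with the c\`adl\`ag version of the conditional expectation. We have left out the normalisation $m_0=\delta_0$ of \cite{KP}, which merely selects a representative of $m\in\Mc$. For $q'>1$ and $R>0$, put
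\[
K_{q,q',R}\coloneqq\big\{\P\in\Rc:\E^\P\big[J+|U|^{q'}\big]\le R\big\}.
\]

\begin{theorem}\label{thm}
Under {\rm Assumption \ref{ass}}, for all $q>1$, $q'>1$ and $R>0$, the set $K_{q,q',R}$ is weakly compact and the map $\P\longmapsto\E^\P[F(X,\Yc_T,U)]$ is upper-semicontinuous on it. In particular, this map attains its maximum on $K_{q,q',R}$ whenever that set is non-empty.
\end{theorem}

For $1/q+1/q'<1$, the last assertion is \cite[Theorem 4.18]{KP}.

\subsection{Proof of the existence theorem}

From now on Assumption \ref{ass} is in force and $K\coloneqq K_{q,q',R}$. We need two lemmata, whose short proofs are in Appendix \ref{app}.

\begin{lemma}\label{lem:tight}
We have $\sup_{\P\in K}\E^\P\big[\|S\|_T^{2q}\big]<\infty$, and the laws of $S$ under $\P\in K$ form a tight family.
\end{lemma}

\begin{lemma}\label{lem:linear}
Let $\P\in\Pc(\Omega)$ satisfy $\E^\P[J+\|S\|_T+|U|]<\infty$. Condition $(ii)$ of {\rm Definition \ref{def:rule}} and the bracket condition in $(v)$ both hold if and only if $\E^\P[G]=0$ for every $G$ of the form
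\begin{equation}\label{eq:test}
G=WH\big(M^\phi_{t\wedge\tau_\ell}-M^\phi_{s\wedge\tau_\ell}\big),\qquad W\in\{1,U\},
\end{equation}
where $\phi\in\Cc^2_c(\R^{d+1},\R)$, $\ell\in\N^\star$, $0\le s<t\le T$, and $H$ is bounded, continuous and $\Fc_s$-measurable.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm}]
Put $\rho\coloneqq1+\|S\|_T+|U|$. Let $\Gc$ be the class of Borel maps $G:\Omega_J\longrightarrow(-\infty,\infty]$ such that $G\ge-c\rho$ for some $c$, and $G(\omega)\le\liminf_nG(\omega_n)$ whenever $\omega_n\longrightarrow\omega$ boundedly.

\medskip
\emph{Step 1: passage to the limit.} Let $(\P_n)_{n\in\N^\star}$ be a sequence in $K$. The laws of $(S,m,U,J)$ under $\P_n$ are tight on $\Omega\times\R$, by Lemma \ref{lem:tight}, the bound $\E^{\P_n}[J+|U|^{q'}]\le R$, and the compactness of the sub-level sets of $J$. By the theorems of Prokhorov and Skorokhod, after passing to a subsequence, some probability space carries random variables $\omega_n$ with law $\P_n$ such that $(\omega_n,J(\omega_n))$ converges almost surely in $\Omega\times\R$. Let $\omega$ be the limit of $\omega_n$, and $\P$ its law. A convergent real sequence is bounded, so $\omega_n\longrightarrow\omega$ boundedly, almost surely.

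The variables $\rho(\omega_n)$ converge almost surely to $\rho(\omega)$ and are bounded in $\L^{\min(2q,q')}$ by Lemma \ref{lem:tight}, so they converge in $\L^1$. Fatou's lemma, applied to $G+c\rho\ge0$, now gives
\begin{equation}\label{eq:fatou}
\E^\P[G]\le\liminf_{n\to\infty}\E^{\P_n}[G],\quad G\in\Gc.
\end{equation}

\emph{Step 2: the limit belongs to $K$.} The class $\Gc$ contains
\[
J+|U|^{q'}-R,\qquad\|S_0-(x_0,0)\|,\qquad h^i(X,\Yc_T,U)\ \text{ for }i\in I,\qquad r_0-U\ \text{ if }r_0>-\infty.
\]
It also contains $G$ and $-G$ for every $G$ as in \eqref{eq:test}. Indeed, $|G|\le c(1+\ell)\rho$ by \eqref{eq:dom}. Moreover, along a boundedly convergent sequence, $M^\phi$ converges uniformly to a continuous path and $\tau_\ell$ converges, by Lemma \ref{lem:cont}, so that $G$ converges too.

All these functions have non-positive expectation under every $\P_n$, by the definition of $K$ and Lemma \ref{lem:linear}. By \eqref{eq:fatou}, the same is true under $\P$. Since $\E^\P[\rho]<\infty$, Lemma \ref{lem:linear} applies to $\P$, which therefore satisfies the moment bound and conditions $(ii)$--$(v)$ of Definition \ref{def:rule}. Condition $(i)$, with $p=2$ and $p'=q'$, follows from the moment bound because $\sigma$ is bounded. Hence $\P\in K$, and $K$ is compact.

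\medskip
\emph{Step 3: the objective.} The function $-F(X,\Yc_T,U)$ belongs to $\Gc$. Given a convergent sequence in $K$, apply \eqref{eq:fatou} to a subsequence along which the objective tends to its limit superior. This proves upper-semicontinuity, and the existence of a maximiser follows.
\end{proof}

\section{Additional remarks}\label{sec:remarks}

\subsection{Compactness fails when an exponent equals one}

Take $d=T=r_0=1$, $R=2$, $\sigma\equiv1$, and $\lambda$, $f$, $k$ and the $h^i$ identically zero. Let $X$ be a Brownian motion started from $x_0=0$.

\medskip
For $q=1$, let $U=1$, let $m_t=\delta_{\sqrt n}$ for $t\le1/n$ and $m_t=\delta_0$ afterwards, and let $\Yc=\sqrt nX_{\cdot\wedge1/n}$. These rules belong to $K_{1,q',2}$. They are not tight, because $\Yc_0=0$ while $\Yc_{1/n}$ is a standard Gaussian variable.

\medskip
For $q'=1$, let $m\equiv\delta_0$ and $\Yc\equiv0$, and let $U$ be independent of $X$, equal to $n$ with probability $1/n$ and to $0$ otherwise. These rules belong to $K_{q,1,2}$. Their weak limit has $U=0$, and so violates the participation constraint.

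\subsection{The moment bound and the strong formulation}

Like the result it reproves, Theorem \ref{thm} concerns the weak formulation under a prescribed moment bound. It does not say that this bound is inactive, nor that the optimal rule can be realised on a probability space given in advance. For these separate questions we refer to \cite[Sections 4.1.1 and 5.5]{KP}.

\appendix

\section{Supportive results for Theorem \ref{thm}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:tight}]
Let $\P\in K$. No constant below depends on $\P$, $\ell$ or $n$. Apply Definition \ref{def:rule}.$(ii)$ to functions that agree on large balls with the $j$-th coordinate and with its square. Stopping at the exit from these balls and using It\^o's formula shows, in the usual way, that $S^j-S^j_0-I^{b^j}$ is a continuous local martingale with bracket $I^{a^{j,j}}$.

\medskip
Write $\tilde S\coloneqq S_{\cdot\wedge\tau_\ell}$. For $s\le t$, the Burkholder--Davis--Gundy inequality, followed by Jensen's inequality and Assumption \ref{ass}.$(i)$, gives
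\begin{align}
\E^\P\bigg[\sup_{r\in[s,t]}\|\tilde S_r-\tilde S_s\|^{2q}\bigg]
&\le c\,\E^\P\bigg[\bigg(\int_{s\wedge\tau_\ell}^{t\wedge\tau_\ell}\!\!\int_{\R^d}\|b\|\,\rd m\bigg)^{2q}+\bigg(\int_{s\wedge\tau_\ell}^{t\wedge\tau_\ell}\!\!\int_{\R^d}\|a\|\,\rd m\bigg)^{q}\bigg]\nonumber\\
&\le c\,(t-s)^{q-1}\,\E^\P\bigg[\int_s^t\!\!\int_{\R^d}\big(1+\|\tilde S\|_r^{2q}+\|z\|^{2q}\big)\,m(\rd z,\rd r)\bigg],\label{eq:bdg}
\end{align}
where $a$ and $b$ are evaluated at $(r,X_{\cdot\wedge r},z)$.

\medskip
First take $s=0$. Both integrals in the first line are at most $c\ell$, so $v(t)\coloneqq\E^\P[\|\tilde S\|_t^{2q}]$ is a bounded function. As $\E^\P[J]\le R$, the second line gives $v(t)\le c+c\int_0^tv(r)\rd r$. By Gronwall's lemma and monotone convergence in $\ell$, we obtain $\E^\P[\|S\|_T^{2q}]\le c$.

\medskip
Next let $\ell\longrightarrow\infty$ in \eqref{eq:bdg}, and sum over the intervals $[t_j,t_{j+1}]$, where $t_j\coloneqq jT/n$. This yields
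\[
\E^\P\bigg[\sup_{|r-r'|\le T/n}\|S_r-S_{r'}\|^{2q}\bigg]\le3^{2q}\sum_{j=0}^{n-1}\E^\P\bigg[\sup_{r\in[t_j,t_{j+1}]}\|S_r-S_{t_j}\|^{2q}\bigg]\le c\,n^{1-q}.
\]
Since $q>1$, the modulus of continuity of $S$ tends to $0$ in probability, uniformly over $K$. Together with $S_0=(x_0,0)$, this is the Arzel\`a--Ascoli criterion for tightness \cite[Theorem 7.3]{Bil}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Fix $\phi$, $\ell$ and $W\in\{1,U\}$. The process $N\coloneqq M^\phi_{\cdot\wedge\tau_\ell}$ is continuous, $\bar\F$-adapted, and bounded by \eqref{eq:dom}. Let $(W_t)_{t\in[0,T]}$ be the c\`adl\`ag version of $\E^\P[W|\bar\Fc_t]$.

\medskip
Suppose that $\E^\P[WH(N_t-N_s)]=0$ for all $s$, $t$ and $H$ as in the statement. The bounded continuous $\Fc_s$-measurable functions form an algebra which generates $\Fc_s$. By the monotone class theorem, the identity extends to all bounded $\Fc_s$-measurable $H$. Using it at $s+\varepsilon$ and letting $\varepsilon\searrow0$, we extend it to all bounded $\bar\Fc_s$-measurable $H$. By the tower property, it then says that
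\begin{equation}\label{eq:prod}
(W_tN_t)_{t\in[0,T]}\ \text{ is an $(\bar\F,\P)$-martingale.}
\end{equation}
Conversely, \eqref{eq:prod} implies the identity. It remains to interpret \eqref{eq:prod} for the two weights.

\medskip
Let $W=1$. We have $\E^\P[\Gamma_T]<\infty$, so $M^\phi$ is dominated by an integrable variable, by \eqref{eq:dom}. Hence \eqref{eq:prod} holds for every $\ell$ if and only if $M^\phi$ is an $\bar\F$-martingale. Since $M^\phi$ is continuous and $\F$-adapted, this is the same as being an $\F$-martingale.

\medskip
Assume that this is the case, and let $W=U$. Integration by parts shows that $U_\cdot N-[U_\cdot,N]$ is a local martingale. If \eqref{eq:prod} holds, then $[U_\cdot,N]$ is a continuous local martingale of finite variation, and so it vanishes. If $[U_\cdot,N]$ vanishes, then $U_\cdot N$ is a local martingale. It is of class (D), being the product of a uniformly integrable martingale and a bounded process, and so \eqref{eq:prod} holds. Finally $[U_\cdot,N]=[U_\cdot,M^\phi]_{\cdot\wedge\tau_\ell}$, so \eqref{eq:prod} holds for every $\ell$ if and only if $[U_\cdot,M^\phi]\equiv0$.
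\end{proof}

\end{document}
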